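\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}

\numberwithin{equation}{subsection}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Glc}{\mathcal G_{glc}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\head}[1]{\vspace{0.4cm}{\textbf{\sffamily{#1}}}}

\title{Restricted and mixed volumes of generalised pairs}
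\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar proved that the volumes of generalised lc pairs $(X,B+M)$ of fixed dimension, with coefficients in a fixed DCC set, satisfy the descending chain condition (DCC). We show that the same holds for the restricted volumes of $K_X+B+M$ along all subvarieties through very general points, and more generally for mixed volumes of several pairs. No bound on the volume of the ambient pair is assumed.

The main step is to show that on a generalised $\epsilon$-lc minimal model of general type, all such subvarieties of bounded degree lie in the fibres of an almost holomorphic fibration whose fibres have bounded volume. As another application, these subvarieties form a bounded family when $K_X+B+M$ is ample and the coefficients lie in a finite set of rational numbers.
\end{abstract}

\maketitle
\tableofcontents

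\section{\bf Introduction}

We work over $\CC$.

\head{Motivation and discussion of results.}
The volume of a log canonical divisor is usually not an integer, and its denominator cannot be bounded in terms of the dimension and the coefficients. The substitute for integrality is the DCC. For usual pairs this is due to Alexeev \cite{Al} in dimension two and to Hacon, M$^{\rm c}$Kernan and Xu \cite{HMX1,HMX2} in general. For generalised pairs, Filipazzi \cite{Fil} treated surfaces, and Birkar \cite[Theorem 1.1]{B} proved it in every dimension by means of his theorem on descent of nef divisors.

Later work has extended this to Iitaka volumes, see \cite{Bie,FX,UI}. On the other hand, Birkar and Hacon \cite{BH} showed that Iitaka volumes of generalised pairs do not always satisfy the DCC.

When $D=K_X+B+M$ is ample, its volume is the degree of one particular subvariety, namely $X$. In this paper we study the degrees $D^{\dim V}\cdot V$ of the other subvarieties $V$. Special curves can have arbitrarily small degree, already on surfaces (Example \ref{ex-special}). If $V$ passes through a very general point, then effective birationality \cite{HMX2,BZ} gives a positive lower bound. We prove that these degrees in fact satisfy the DCC. To our knowledge this is new also for usual pairs.

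There are two obstacles to deducing this from the known case. First, the degree of $V$ is in general not the volume of a pair induced on $V$. Second, a bound on the degree of $V$ gives no bound on $\vol(D)$, so $X$ need not have a bounded birational model. Both phenomena occur in Example \ref{ex-elliptic}. Most of our work goes into replacing $X$ with a subvariety of bounded volume which contains $V$ and on which adjunction loses almost nothing.

\head{DCC of restricted volumes.}
We use the notation of \cite{B}. For $d\in\N$ and $\Phi\subset\R^{\ge0}$, let $\Glc(d,\Phi)$ be the set of projective generalised pairs $(X,B+M)$, with data $X'\to X$ and $M'$, such that
\begin{itemize}
\item $(X,B+M)$ is generalised lc of dimension $d$,
\item the coefficients of $B$ belong to $\Phi$,
\item $M'=\sum\mu_lM_l'$ with $M_l'$ nef Cartier and $\mu_l\in\Phi$, and
\item $K_X+B+M$ is big.
\end{itemize}

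Each such pair comes with an arbitrary choice of a countable algebraically closed field $k\subset\CC$ over which all its data are defined. A closed point of $X$ is \emph{generic} if it lies in no proper closed subset defined over $k$. A subvariety is \emph{generic} if it contains a generic point. Thus every subvariety through a very general point is generic.

We write $\vol_{X|V}(D)$ for the restricted volume of $D$ along $V$, see \ref{ss-approx}. It equals $D^{\dim V}\cdot V$ when $D$ is nef, and it equals $\vol(D)$ when $V=X$.

\begin{thm}\label{t-restricted}
Let $d\in\N$ and let $\Phi\subset\R^{\ge0}$ be a DCC set. Then
$$
\{\vol_{X|V}(K_X+B+M)\mid (X,B+M)\in\Glc(d,\Phi),\ V\subseteq X\ \mbox{generic}\}
$$
satisfies the DCC.
\end{thm}

The case $V=X$ is Birkar's theorem. We use that theorem, and the descent theorem, in the proof.

\head{DCC of mixed volumes.}
Theorem \ref{t-restricted} is the diagonal case of a statement about several pairs and arbitrary maps. The brackets below denote the positive intersection product, see \ref{ss-approx}. For nef divisors it is the usual intersection number on a resolution of $V$.

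\begin{thm}\label{t-mixed}
Let $d,n\in\N$ and let $\Phi\subset\R^{\ge0}$ be a DCC set. Then there is a DCC set depending only on $d,n,\Phi$ which contains
$$
\langle g_1^*(K_{X_1}+B_1+M_1)\cdots g_n^*(K_{X_n}+B_n+M_n)\rangle
$$
whenever
\begin{itemize}
\item $(X_j,B_j+M_j)\in\Glc(d_j,\Phi)$ with $d_j\le d$, for $j=1,\dots,n$,
\item $V$ is a projective variety of dimension $n$, and
\item $g_j\colon V\bir X_j$ is a rational map whose image is dense in a generic subvariety.
\end{itemize}
\end{thm}

\head{Fibrations with bounded fibres.}
The geometric result behind both theorems is the following.

\begin{thm}\label{t-fibration}
Let $d\in\N$, let $\Phi\subset\R^{\ge0}$ be a DCC set, and let $\epsilon,v\in\R^{>0}$. Then there is $w$ depending only on $d,\Phi,\epsilon,v$ with the following property. Assume that $(X,B+M)\in\Glc(d,\Phi)$ is generalised $\epsilon$-lc and that $D=K_X+B+M$ is nef. Then there are a non-empty open subset $U\subseteq X$ and a contraction $f\colon U\to Z$, defined over $k$, such that
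\begin{itemize}
\item $D^{\dim F}\cdot F\le w$ for the general fibres $F$ of $f$, and
\item every generic subvariety $V\subseteq X$ with $D^{\dim V}\cdot V\le v$ is contained in a fibre of $f$.
\end{itemize}
\end{thm}

Contractions are projective, so the fibres are closed in $X$ and pairwise disjoint. This fails for klt pairs if $\epsilon$ is not fixed (Example \ref{ex-elliptic}). An approximate version holds for all generalised lc pairs (Proposition \ref{p-glc}).

Fibrations on varieties of large canonical volume were used to lift pluricanonical sections in \cite{CJ,CL}, and Theorem \ref{t-fibration} is in the same spirit. Our proof draws on two earlier ideas. The first is that a gap in the sequence of base loci at a very general point produces a fibration; it comes from the theory of Seshadri constants \cite{EKL,HK,Nak,AI}. The second is to separate fibres on a minimal model by combining the connectedness principle with lc thresholds on the fibres; this was done for pencils on threefolds in \cite{CCJ}.

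\head{Boundedness of subvarieties.}
For $\epsilon$-lc pairs with finitely many rational coefficients we get more than the DCC.

\begin{thm}\label{t-bounded}
Let $d\in\N$, let $\Phi\subset\Q^{\ge0}$ be finite, and let $\epsilon,v\in\R^{>0}$. Then there is $l\in\N$ depending only on $d,\Phi,\epsilon,v$ with the following property. Assume that $(X,B+M)\in\Glc(d,\Phi)$ is generalised $\epsilon$-lc, that $D=K_X+B+M$ is ample, and that $V$ is a generic subvariety with $D^{\dim V}\cdot V\le v$. Then $lD$ is Cartier near $V$ and $lD|_V$ is very ample. In particular, such $V$ form a bounded family and their degrees form a finite set.
\end{thm}

\head{Pairs of lower Kodaira dimension.}
The maps in Theorem \ref{t-mixed} need not be generically finite, so we can apply it to Iitaka fibrations.

\begin{cor}\label{c-iitaka}
Let $d,p\in\N$ and let $\Phi\subset\Q^{\ge0}$ be a DCC set. Consider the projective lc pairs $(X,B)$ of dimension $d$, with coefficients in $\Phi$, such that $K_X+B$ is semi-ample and defines a contraction $X\to Z$ for which $p$ times the moduli divisor is Cartier on a high resolution of $Z$. Then the numbers $(K_X+B)^{\dim V}\cdot V$, for generic $V\subseteq X$, satisfy the DCC.
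\end{cor}

By \cite[Lemma 7.4]{B}, the number $p$ is bounded when the fibres carry a suitable polarisation of fixed volume. The recent preprints \cite{OAI,UI} give bounds without a polarisation. We do not use these results.

For generalised pairs we do not know whether the degrees of generic subvarieties satisfy the DCC when $K_X+B+M$ is nef but not big. The counterexample for Iitaka volumes in \cite[Section 3]{BH} does not decide this, because the degrees are integers there.

\section{\bf Preliminaries}

We follow \cite[Section 2]{B} for generalised pairs and their minimal model program (MMP). Statement numbers in \cite{B} refer to its revised version. We often use the same letter for an $\R$-Cartier divisor and for its pullback to a higher model.

\subsection{Generic subvarieties}\label{ss-generic}
Let $X$ be a normal projective variety defined over $k$. Generic points are smooth points, and ${\rm Aut}(\CC/k)$ permutes them transitively. They are dense in every generic subvariety. A generic subvariety has a birational transform on every birational model defined over $k$. Unless stated otherwise, all models below are defined over $k$.

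Every big $\R$-Cartier divisor is numerically the sum of an ample divisor and an effective divisor whose support is defined over $k$. So big divisors restrict to big divisors on a generic subvariety, and the same holds for pseudo-effective divisors.

Let $f\colon X\to Z$ be a contraction defined over $k$ and let $x$ be generic. Then $z=f(x)$ is generic, and $x$ is a generic point of the fibre over $z$ with respect to $\overline{k(z)}$. We always use this field for the fibre.

\subsection{Approximations and positive products}\label{ss-approx}
Let $D$ be an $\R$-Cartier divisor on $X$ whose components are defined over $k$. An \emph{approximation} of $D$ is a nef $\R$-divisor $A$ on a resolution of $X$ such that $D-A$ is pseudo-effective. If $D'$ is such a divisor on a birational model $X'$, we write
$$
D\preceq D'
$$
when every approximation of $D$ becomes an approximation of $D'$ on a common resolution. If $D$ is big, we let $P_m(D)$ be $\frac1m$ times the free part of $|\rddown{mD}|$ on a resolution. It is an approximation of $D$.

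Let $D_j$ be big divisors on $X_j$, and let $g_j\colon V\bir X_j$ be as in Theorem \ref{t-mixed}. Following \cite{BFJ}, put
$$
\langle g_1^*D_1\cdots g_n^*D_n\rangle=\sup\ (g_1^*A_1\cdots g_n^*A_n),
$$
where $A_j$ runs through the approximations of $D_j$ and the intersection number is computed on a resolution of $V$. This is homogeneous in each $D_j$ and monotone with respect to $\preceq$. By \ref{ss-generic}, it is the usual intersection number when the $D_j$ are nef.

By Lemma \ref{l-approx}(2) below, the product is the limit of $g_1^*P_m(D_1)\cdots g_n^*P_m(D_n)$ over sufficiently divisible $m$. When $g$ is the inclusion of a generic subvariety, we put
$$
\vol_{X|V}(D)=\langle (g^*D)^n\rangle.
$$
By \cite[Theorem B]{ELMNP} and continuity, this is the usual restricted volume.

\begin{lem}\label{l-approx}
Let $D,D'$ be as above, with $D'$ big.
\begin{enumerate}
\item If $D'+E-D$ is pseudo-effective on a common resolution, where $E$ is exceptional over $X'$, then $D\preceq D'$.
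\item If $A$ is an approximation of $D'$ and $\delta\in(0,1)$, then $P_m(D')-(1-\delta)A$ is pseudo-effective for sufficiently divisible $m$.
\item If $\rho\colon X\to X'$ is a birational morphism, $\rho_*D=D'$ and $\vol(D)=\vol(D')$, then $D'\preceq D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A$ be an approximation of $D$ and let $\delta>0$. Then
$$
(1+\delta)D'+E-A\equiv G\ge0
$$
for some $G$. The divisor $G-E$ is anti-nef over $X'$ and has effective pushdown, so it is effective by the negativity lemma. Now let $\delta\to0$.

(2) Since $D'-(1-\delta)A$ is big, there is an ample $\Q$-divisor $A'$ such that $A'-(1-\delta)A$ is ample and $D'-A'$ is big. After changing $A'$ by $\Q$-linear equivalence we have $A'\le D'$. Then the sections of $mA'$ are sections of $\rddown{mD'}$, so $P_m(D')-A'$ is pseudo-effective when $|mA'|$ is base point free.

(3) Write $D=\rho^*D'+E_1-E_2$, where $E_1,E_2\ge0$ are exceptional and have no common component. Every section of $\rddown{mD}$ is a section of $\rddown{m\rho^*D'}$. So $\rddown{mD}$ and $\rddown{m(\rho^*D'-E_2)}$ have the same sections. By \cite[Theorem A]{FKL}, subtracting an effective divisor from a big divisor without changing the volume does not change the sections of any multiple. Hence $P_m(D)=P_m(D')$, and we conclude by (2).
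\end{proof}

\subsection{Known results}
We recall the results that we need. The models in the first two theorems can be specialised to models over $k$ with the same numerical bounds.

\begin{thm}[{\cite[Theorems 1.3 and 8.1]{BZ}}]\label{t-BZ}
Given $d$ and a DCC set $\Phi$, there are $m\in\N$ and $\alpha\in(0,1)$ satisfying the following. Let $(X,B+M)\in\Glc(e,\Phi)$ with $e\le d$, and let $D=K_X+B+M$.
\begin{enumerate}
\item On some resolution of $X$ there is a base point free divisor $H$, defining a birational morphism, such that $mD-H$ is big.
\item If $(X,B)$ is log smooth and $M'$ descends to $X$, then $K_X+\alpha(B+M)$ is big. Hence, for $\alpha\le s\le1$,
$$
\tfrac{s-\alpha}{1-\alpha}\,D\preceq K_X+s(B+M).
$$
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{B}}]\label{t-descent}
Given $d$, a DCC set $\Phi$ and $w>0$, there is $r$ satisfying the following. For each $(X,B+M)\in\Glc(d,\Phi)$ with $\vol(K_X+B+M)\le w$, there are a projective log smooth couple $(\overline X,\overline\Sigma)$ birational to $X$ and a very ample divisor $\overline H$ on it such that
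\begin{itemize}
\item $\overline\Sigma$ contains the exceptional divisors of $\overline X\bir X$ and the birational transform of $\Supp B$,
\item each $M_l'$ descends to $\overline X$, so that $M'$ descends as a divisor $\overline M$, and
\item $\overline H$, $K_{\overline X}$, $\overline\Sigma$ and $\overline M$ have degree at most $r$ with respect to $\overline H$.
\end{itemize}
\end{thm}

\begin{thm}\label{t-invariance}
Let $(\mathcal W,\Theta)$ be an lc pair which is projective and log smooth over a smooth variety $T$, with connected fibres.
\begin{enumerate}
\item {\rm \cite[Lemma 4.4]{B}} Let $\mathcal M_l$ be $\Q$-divisors and $\mu_l\ge0$. Then $K_{\mathcal W}+\Theta+\sum\mu_l\mathcal M_l$ has the same volume on all fibres on which every $\mathcal M_l$ is nef.
\item {\rm \cite[Theorem 4.2]{HMX3}} Assume that $T$ is affine, $\rddown\Theta=0$, and $m\Theta$ is integral. Then every section of $m(K_{\mathcal W}+\Theta)$ on a fibre extends to $\mathcal W$.
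\end{enumerate}
\end{thm}

\section{\bf Fibrations with bounded fibres}

In this section we prove Theorem \ref{t-fibration}. We first construct a rational fibration and then show that its general fibres do not meet.

\subsection{Base loci at generic points}
Let $X$ be a normal projective variety of dimension $d$ and let $L$ be an ample $\Q$-divisor, both defined over $k$. For a generic point $x$ and $t\ge0$, put
$$
\Bs_t(x)=\bigcap\ \{\Supp\Gamma\mid 0\le\Gamma\sim_\Q L,\ \mult_x\Gamma>t\},
$$
where the empty intersection is $X$. This closed set contains $x$, is defined over $k(x)$, and equals $X$ for large $t$. Let $e(t)$ be its dimension at $x$. It does not depend on $x$ and is non-decreasing in $t$.

The next lemma is the differentiation lemma of \cite{EKL}, in a form used in \cite{Nak,AI}.

\begin{lem}\label{l-diff}
Let $x,y$ be generic points with $y\in\Bs_t(x)$. Then
$$
\mult_y\Gamma\ge\mult_x\Gamma-t
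$$
for every $0\le\Gamma\sim_\Q L$. In particular, $\Bs_s(y)\subseteq\Bs_{s+t}(x)$ for all $s\ge0$.
\end{lem}
\begin{proof}
Let $m\Gamma\in|mL|$ and $a=\mult_xm\Gamma$. The sections of $mL$ with multiplicity $\ge a$ at $x$ are spanned by those defined over $k(x)$, so it is enough to treat one of the latter. It has the form $\sigma(x,\cdot)$. Here $\sigma$ is a section, defined over $k$, of the pullback of $mL$ to $U\times X$, the set $U\subset X$ is smooth, affine and open, and $\sigma$ has multiplicity $\ge a$ along the diagonal.

Apply to $\sigma$ a differential operator of order $<a-mt$ in the first variable. The result has multiplicity $>mt$ along the diagonal, so it vanishes at $(x,y)$. Hence $\sigma(\cdot,y)$ has multiplicity $\ge a-mt$ at $x$.

Let $R$ be the smallest closed subset of $U\times X$ which is defined over $k$ and contains $(x,y)$. Since $y$ is generic, $R$ dominates the second factor. By generic smoothness, the multiplicity of $\sigma$ along $R$ can then be computed on the fibre $U\times\{y\}$, see \cite[Lemma 2.1]{EKL}. So it is at least $a-mt$, and the same holds for the multiplicity of $\sigma(x,\cdot)$ at $y$.
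\end{proof}

\begin{prop}\label{p-gap}
Assume $0<2t\le t'$ and $e(t)=e(t')=e$. Then there are a resolution $W\to X$ and a contraction $f\colon W\to Z$ onto a smooth variety, defined over $k$, such that the fibre $F$ through any generic point $x$ satisfies the following.
\begin{enumerate}
\item The image of $F$ is the only irreducible component of $\Bs_t(x)$ through $x$.
\item If $e<d$, then for some $q\in\N$ the members of $|qL|$ with multiplicity at least $q(t'-t)$ along $F$ form a linear system on $W$ which has $F$ as an irreducible component of its base locus.
\item $L^e\cdot F\le2^d\,d!\,t^e$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.} In this step we construct $f$. Let $F_x$ be an $e$-dimensional component of $\Bs_t(x)$ through $x$. Since $e(2t)=e$, it is also a component of $\Bs_{2t}(x)$. Let $y\in F_x$ be generic with respect to $\overline{k(x)}$. Then $y$ is a generic point of $X$, and $\Bs_{2t}(x)=F_x$ near $y$. By Lemma \ref{l-diff}, $\Bs_t(y)\subseteq F_x$ near $y$. As $\Bs_t(y)$ has dimension $e$ at $y$, its only component through $y$ is $F_x$.

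All generic points are conjugate, so $F_x$ is also the only component of $\Bs_t(x)$ through $x$. In particular it is defined over $k(x)$. Thus $x\mapsto F_x$ is a rational map from $X$ to a Chow variety, defined over $k$. We have just seen that it is constant on $F_x$. Its fibre through $x$ is contained in $F_x$, because each point lies on the cycle to which it is mapped. Resolving the map and its image gives $f$, and (1) holds.

By Noetherianity, $\Bs_{t'}(x)$ is the base locus of the members of $|qL|$ with multiplicity $>qt'$ at $x$, for some $q$. It has $F_x$ as a component. By Lemma \ref{l-diff} these members have multiplicity $\ge q(t'-t)$ along $F_x$. This gives (2).

\emph{Step 2.} Put $\sigma_i=\inf\{s\mid e(s)\ge i\}$ for $1\le i\le d$. We recall the proof of the inequality
$$
L^d\le d!\,\sigma_1\cdots\sigma_d
$$
of Ambro and Ito \cite{AI}. Pick $s_i>\sigma_i$. The tangent cone of $\Bs_{s_i}(x)$ at $x$ has dimension $\ge i$. So there is a basis $\xi_1,\dots,\xi_d$ of the tangent space at $x$ with $\xi_i$ in the $i$-th cone.

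By Lemma \ref{l-diff}, a section of $mL$ with multiplicity $a$ at $x$ has multiplicity $\ge a-ms_i$ along $\Bs_{s_i}(x)$ near $x$. Its leading form at $x$ therefore has multiplicity $\ge a-ms_i$ at $\xi_i$. This means that the form has degree $\le ms_i$ in the $i$-th coordinate. Hence $h^0(mL)\le\prod(ms_i+1)$, and the inequality follows.

\emph{Step 3.} We have $\sigma_i\le t$ for $i\le e$ and $\sigma_i\ge2t$ for $i>e$. For $i>e$ pick $s_i\in(t,\sigma_i)$, so that $e(s_i)<i$. Starting with the cycle $X$, do the following for $i=d,\dots,e+1$. Choose $0\le\Gamma_i\sim_\Q L$ with $\mult_x\Gamma_i>s_i$ which contains no component of the current $i$-dimensional cycle. Intersect the cycle with $\Gamma_i$, and discard the components not passing through $x$.

Each $\Gamma_i$ has multiplicity $\ge s_i-t$ along $F_x$. So $F_x$ appears in the final cycle with coefficient at least $\prod_{i>e}(s_i-t)$. Since $L$ is ample, letting $s_i\to\sigma_i$ gives
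$$
(L^e\cdot F)\prod_{i>e}\frac{\sigma_i}{2}\ \le\ L^d\ \le\ d!\,t^e\prod_{i>e}\sigma_i .
$$
This proves (3).
\end{proof}

\subsection{Separation of fibres}

\begin{lem}\label{l-separate}
Assume that the following are defined over $k$:
\begin{itemize}
\item a birational morphism $\pi\colon W\to Y$ from a smooth projective variety onto a normal variety,
\item a contraction $f\colon W\to Z$ with $c=\dim Z>0$,
\item an $\R$-divisor $\Lambda$ on $W$ whose negative part is exceptional over $Y$ and such that $-(K_W+\Lambda)$ is nef over $Y$, and
\item a $\Q$-divisor $L$ on $W$ which is numerically trivial over $Y$.
\end{itemize}
Assume that the fibre $F$ over every generic point of $Z$ satisfies:
\begin{enumerate}
\item[(a)] $(W,\Lambda+\Gamma)$ is sub-klt near $F$ for every $0\le\Gamma\sim_\Q L$ not containing $F$;
\item[(b)] $F$ is an irreducible component of the base locus of a linear system $\mathfrak b\subseteq|qL|$ whose members have multiplicity $\ge q(c+1)$ along $F$.
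\end{enumerate}
Then $\pi^{-1}(\pi(F))=F$ for every such fibre.
\end{lem}
\begin{proof}
\emph{Step 1.} Fix a generic $z\in Z$ with fibre $F$ and linear system $\mathfrak b$. Let $\mu\colon W'\to W$ be a log resolution of $\Lambda$ and $\mathfrak b$ over $\CC$ which dominates the blowup of $F$, and put $\rho=\pi\mu$. Write
$$
K_{W'}+\Theta=\mu^*(K_W+\Lambda)+\tfrac1q\,{\rm Fix}(\mu^*\mathfrak b),\qquad \rddown\Theta=N-P,
$$
where $N,P\ge0$ have no common component. Then $P$ is exceptional over $Y$, and $-(K_{W'}+\Theta)$ is nef and big over $Y$.

By Kawamata--Viehweg vanishing, $R^1\rho_*\OO_{W'}(P-N)=0$. So
$$
\OO_Y=\rho_*\OO_{W'}(P)\to\rho_*\OO_N(P)
$$
is surjective. This map factors through the subsheaf $\rho_*\OO_N$. Hence $\OO_Y\to\rho_*\OO_N$ is surjective.

Let $E$ be the divisor given by the blowup of $F$. Its coefficient in $N$ is at least $(c+1)-(c-1)=2$.

\emph{Step 2.} We claim that $F$ is a connected component of $\mu(N)$. Otherwise some irreducible component $\Xi\not\subseteq F$ of $\mu(N)$ meets $F$. Then $f(\Xi)$ has positive dimension and contains $z$, so it is a generic subvariety.

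Near $z$ the morphism $f$ is smooth with irreducible fibres. Over such a neighbourhood, the inverse image of $f(\Xi)$ is irreducible and strictly contains $F$. By (b) it is not contained in the base locus of $\mathfrak b$. So there are a generic point $z'\in f(\Xi)$ and a member $q\Gamma\in\mathfrak b$ not containing the fibre over $z'$. By (a), this fibre is disjoint from $\mu(N)$. But it meets $\Xi$, a contradiction.

\emph{Step 3.} Let $y\in\pi(F)$, and let $z_1,\dots,z_c$ be local parameters of $Z$ at $z$. By Step 2 there is a regular function on $N$ which equals $z_i$ on the part of $N$ over $F$ and vanishes on the rest. By Step 1 it lifts to a function $h_i$ on a neighbourhood of $y$.

Then $h_i-z_i$ vanishes to order $\ge2$ along $E$. So near $F\cap\pi^{-1}(y)$ it lies in the square of the ideal of $F$, and $h_1,\dots,h_c$ generate that ideal there. The $h_i$ are constant on $\pi^{-1}(y)$, hence vanish on it. Thus $F\cap\pi^{-1}(y)$ is open in $\pi^{-1}(y)$. It is also closed and non-empty, and $\pi^{-1}(y)$ is connected. Therefore $\pi^{-1}(y)\subseteq F$.
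\end{proof}

\subsection{Proof of Theorem \ref{t-fibration}}
We will check condition (a) by means of the following standard fact:
\begin{itemize}
\item[$(*)$] if $(W,\Sigma)$ is a log smooth couple, $\Gamma\ge0$ and $\mult_p\Gamma<\epsilon\le1$, then $(W,(1-\epsilon)\Sigma+\Gamma)$ is klt near $p$.
\end{itemize}
Indeed, this boundary is a convex combination of $\Sigma$ and $\frac1\epsilon\Gamma$, and $(W,\frac1\epsilon\Gamma)$ is klt near $p$.

\begin{proof}[Proof of Theorem \ref{t-fibration}]
\emph{Step 1.} In this step we choose the fibration. Let $m$ and $H$ be as in Theorem \ref{t-BZ}. Choose an ample $\Q$-divisor $L$ on $X$ close to $\frac34D$, so that $D-L$ and $2L-D$ are big. Put $t_0=m^dv$.

Let $V$ be a subvariety of dimension $n>0$ through a generic point $x$, with $D^n\cdot V\le v$. Suppose that $0\le\Gamma\sim_\Q L$ does not contain $V$. Since $|H|$ embeds a neighbourhood of $x$, and the multiplicity of a cycle in projective space is at most its degree,
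$$
\mult_x\Gamma\le L\cdot H^{n-1}\cdot V\le m^{n-1}D^n\cdot V\le t_0.
$$
Hence $V\subseteq\Bs_{t_0}(x)$.

Below we define a function $h(t)\ge2t$ which depends only on $d,\Phi,\epsilon$. Put $t_{i+1}=h(t_i)$. Since $e(t)\in\{0,\dots,d\}$ is non-decreasing, there is $i\le d$ with $e(t_i)=e(t_{i+1})$. Put $t=t_i$, $t'=h(t)$ and $e=e(t)$. Let $\pi\colon W\to X$ and $f\colon W\to Z$ be given by Proposition \ref{p-gap}, and let $F$ be the fibre over a generic point $z$.

Say that a number is \emph{$t$-bounded} if it is bounded from above in terms of $d,\Phi,\epsilon,t$, independently of $t'$. By Proposition \ref{p-gap}, the number $D^e\cdot F\le2^eL^e\cdot F$ is $t$-bounded, and every $V$ as above lies in the image of a fibre. Also $t\le t_d$, and $t_d$ depends only on $d,\Phi,\epsilon,v$.

It remains to prove that $\pi^{-1}(\pi(F))=F$. For then the indeterminacy locus of $X\bir Z$ does not dominate $Z$, and we obtain $U$ by shrinking $Z$. The equality is clear if $e=0$ or $e=d$, so assume $0<e<d$.

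We may replace $W$ with a higher resolution at any time. Assume that it is a log resolution of $(X,B)$ on which $H$ is defined and to which the nef part descends, say as $M_W$. Let $B_W$ be the birational transform of $B$ plus $1-\epsilon$ times the reduced exceptional divisor of $\pi$. Then
$$
D_W:=K_W+B_W+M_W=D+N,
$$
where $N\ge0$ is exceptional over $X$.

\emph{Step 2.} In this step we construct an auxiliary model $Y$. Run an MMP on $D_W+3dH$ over $X$ with scaling of an ample divisor. It terminates with a model $Y$, by \cite[Lemma 4.4]{BZ}. By the bound $2d$ on the length of extremal rays, every step is $H$-trivial. So $H$ descends to a base point free divisor on $Y$, and $(Y,B_Y+M_Y)$ is generalised $\epsilon$-lc. Put $D_Y=K_Y+B_Y+M_Y$.

On $Y$ write $mD-H\sim_\R G\ge0$. Then
$$
D_Y+3dH\sim_\R(1+3dm)D+N_Y-3dG.
$$
The left hand side is nef over $X$, so $N_Y\le3dG$ by the negativity lemma. Hence $(1+3dm)D-D_Y$ is pseudo-effective.

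Replacing $W$, assume that $W\to Y$ is a morphism. Then $D_W=D_Y+N'$ with $N'$ exceptional over $Y$. The numbers $D_Y\cdot H^{e-1}\cdot F$ and $L\cdot H^{e-1}\cdot F$ are $t$-bounded.

\emph{Step 3.} In this step we show that $\vol(D_W|_F)$ is $t$-bounded, provided $t'$ is large in terms of $t$. Cut by $e-1$ general members of $|H|$ defined over $k$. We get a birational morphism $W_1\to Y_1$ from a smooth variety onto a normal variety. We also get a contraction $W_1\to Z$ whose fibre over $z$ is the smooth irreducible curve $C=F\cap W_1$.

Put $\Lambda_1=(B_W-N')|_{W_1}$. Its support has simple normal crossings, its coefficients are $\le1-\epsilon$, and its negative part is exceptional over $Y_1$. Moreover $-(K_{W_1}+\Lambda_1)\equiv M_W|_{W_1}$ over $Y_1$.

Choose a rational number $\tau_1>0$, depending only on $d,\Phi,\epsilon,t$, such that $\tau_1L\cdot C<\epsilon$. If $0\le\Gamma\sim_\Q\tau_1L|_{W_1}$ does not contain $C$, then it has multiplicity $<\epsilon$ at every point of $C$. By $(*)$, condition (a) of Lemma \ref{l-separate} holds for $\Lambda_1$ and $\tau_1L|_{W_1}$.

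Consider the linear system in Proposition \ref{p-gap}(2). It is defined over $k(z)$. The points where $F$ meets other components of its base locus therefore lie in a proper closed subset of $W$ which is defined over $k$ and independent of $z$. We may assume that this subset does not contain $W_1$. Then it does not contain $C$. So the restriction of the linear system to $W_1$ satisfies condition (b), provided
$$
\tau_1(t'-t)\ge d+1.
$$

By Lemma \ref{l-separate}, $C$ is the inverse image of its image in $Y_1$. It is not contracted, as it contains a generic point. So $W_1\to Y_1$ is an isomorphism near $C$, by Zariski's main theorem. Thus $N'\cdot C=0$, and $D_W\cdot C=D_Y\cdot C$ is $t$-bounded. The Hodge inequality, applied to approximations of $D_W|_F$, gives
$$
\vol(D_W|_F)\le(D_W\cdot H^{e-1}\cdot F)^e=(D_W\cdot C)^e.
$$

\emph{Step 4.} Put $\Lambda=B_W-N$. In this step we find a rational number $\tau_2>0$, depending only on $d,\Phi,\epsilon,t$, such that condition (a) of Lemma \ref{l-separate} holds on $W$ for $\Lambda$ and $\tau_2L$.

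The restriction of $(W,B_W+M_W)$ to $F$ belongs to $\Glc(e,\Phi\cup\{1-\epsilon\})$. By Step 3, Theorem \ref{t-descent} gives $(\overline F,\overline\Sigma_F)$, $\overline M$ and $\overline H$ over $\overline{k(z)}$, with $t$-bounded degrees.

Spread these out over an \'etale neighbourhood of $z$, and base change $W$ to this neighbourhood. We get a couple $(\overline W,\overline\Sigma)$ which is log smooth over the base, is birational to $W$, and has fibre $(\overline F,\overline\Sigma_F)$. After shrinking the base, the nef part descends to $\overline W$, and the crepant transform of $\Lambda$ on $\overline W$ is at most $(1-\epsilon)\overline\Sigma$.

Let $\tau>0$ be rational, and suppose that $0\le\Gamma\sim_\Q\tau L$ does not contain $F$. Pull $\Gamma$ back to a common resolution and push it down to a divisor $\overline\Gamma$ on $\overline W$. Then $\overline\Gamma$ does not contain $\overline F$. Since $(D-L)|_F$ is big,
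$$
\overline\Gamma|_{\overline F}\cdot\overline H^{e-1}\le\tau\,(K_{\overline F}+\overline\Sigma_F+\overline M)\cdot\overline H^{e-1}.
$$
Choose $\tau=\tau_2$ so that the right hand side is $<\epsilon$. Then $\overline\Gamma$ has multiplicity $<\epsilon$ at every point of $\overline F$. By $(*)$, the pair $(\overline W,(1-\epsilon)\overline\Sigma+\overline\Gamma)$ is klt near $\overline F$.

Now $K_W+\Lambda+\Gamma+M_W\sim_\Q D+\tau_2L$ is nef, and $M_W$ descends to $\overline W$. By the negativity lemma,
$$
K_W+\Lambda+\Gamma\ \le\ K_{\overline W}+(1-\epsilon)\overline\Sigma+\overline\Gamma
$$
on the common resolution. Hence $(W,\Lambda+\Gamma)$ is sub-klt near $F$.

\emph{Step 5.} Define
$$
h(t)=2t+\frac{d+1}{\min\{\tau_1,\tau_2\}}.
$$
Then the condition on $t'$ in Step 3 holds. Moreover, by Proposition \ref{p-gap}(2), condition (b) of Lemma \ref{l-separate} holds on $W$ for $\tau_2L$. We have $-(K_W+\Lambda)\equiv M_W$ over $X$. So the lemma applies to $\pi\colon W\to X$ and gives $\pi^{-1}(\pi(F))=F$.
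\end{proof}

\subsection{The generalised lc case}

\begin{prop}\label{p-glc}
Let $d\in\N$, let $\Phi$ be a DCC set containing $1$, let $v>0$ and let $\eta\in(0,1)$. Then there is $w$ depending only on $d,\Phi,v,\eta$ with the following property. Let $(X,B+M)\in\Glc(d,\Phi)$, put $D=K_X+B+M$, and let $V$ be a generic subvariety of positive dimension with $\vol_{X|V}(D)\le v$.

Then there is $(F,B_F+M_F)\in\Glc(\dim F,\Phi)$, where $F$ is a fibre of a contraction from a resolution of $X$, such that $D_F=K_F+B_F+M_F$ satisfies:
\begin{enumerate}
\item the birational transform of $V$ is a generic subvariety of $F$;
\item $\vol(D_F)\le w$, and $\dim F<d$ if $\vol(D)>w$;
\item every approximation of $D$ restricts to an approximation of $D_F$;
\item $(1-\eta)D_F\preceq P|_F$ for some approximation $P$ of $D$.
\end{enumerate}
\end{prop}
\begin{proof}
Replace $X$ with a log resolution to which the nef part descends, and $B$ with its birational transform plus the reduced exceptional divisor. By Lemma \ref{l-approx}(1), this does not change the approximations of $D$.

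Let $\alpha$ be as in Theorem \ref{t-BZ} and define $s<1$ by $\frac{s-\alpha}{1-\alpha}=1-\eta$. Then $(X,sB+sM)\in\Glc(d,s\Phi)$ is generalised $(1-s)$-lc. By \cite[Lemma 4.4]{BZ} it has a minimal model $Y$. The divisor $P=K_Y+sB_Y+sM_Y$ is an approximation of $D$, so $P^{\dim V}\cdot V\le v$.

Apply Theorem \ref{t-fibration} on $Y$, and let $F_Y$ be the fibre containing the birational transform of $V$. Passing to a higher log resolution as above, assume that $X\to Y$ is a morphism and that the fibration induces a contraction from $X$. Let $F$ be the corresponding fibre, and let $B_F,M_F$ be the restrictions of $B,M$. Then (1) and (3) hold by \ref{ss-generic}.

We have $K_X+s(B+M)=P+E$ with $E$ exceptional over $Y$. Since the fibration is a morphism near $F_Y$ and $F_Y$ lies over a generic point, $E|_F$ is exceptional over $F_Y$. By Theorem \ref{t-BZ}(2) and Lemma \ref{l-approx}(1),
$$
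(1-\eta)D_F\preceq K_F+s(B_F+M_F)\preceq P|_F.
$$
This proves (4), and it bounds $\vol(D_F)$ because $\vol(P|_F)$ is bounded. If $\dim F=d$, then $D_F=D$. So (2) holds.
\end{proof}

\section{\bf DCC of restricted and mixed volumes}

We first show that a sequence of pairs of bounded volume has a subsequence which converges from below to the fibres of a single family. The toroidal argument is modelled on \cite[Section 5]{HMX1} and \cite[Sections 4 and 5]{B}.

\subsection{Sequences of bounded volume}

\begin{lem}\label{l-toroidal}
Let $(X,B+M)$ be a projective generalised $\epsilon$-lc pair, where $\epsilon\in[0,1]$, such that $D=K_X+B+M$ is big. For a birational model $W$, let $B_W$ be the birational transform of $B$ plus $1-\epsilon$ times the reduced exceptional divisor of $W\bir X$. Let $(Y,\Sigma)$ be a projective log smooth couple birational to $X$ such that $B_Y\le\Sigma$ and $M'$ descends to $Y$ as $M_Y$. Let $W\to Y$ be a sequence of blowups of strata.
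\begin{enumerate}
\item $K_W+B_W+M_Y$ is big and $D\preceq K_W+B_W+M_Y$.
\item Let $s\in[0,1)$ and assume that every prime divisor $E$ with $a(E,Y,s\Sigma)<1$ appears on $W$. If $\Gamma\le B_W$ has coefficients $\le s$, then $K_W+\Gamma+M_Y\preceq D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X'$ be a high common resolution and put $D'=K_{X'}+B_{X'}+M_Y$. Then $D'-D$ is effective and exceptional over $X$. So $D$ and $D'$ have the same approximations. The pushdown of $D'$ to $W$ is $K_W+B_W+M_Y$, and (1) follows from Lemma \ref{l-approx}(1).

For (2), let $A$ be an approximation of $K_W+\Gamma+M_Y$ on $X'$, and let $A_Y$ be an ample $\R$-divisor on $Y$. Then
$$
A\equiv K_{X'}+\Lambda+M_Y+A_Y
$$
for some $\Lambda$ whose pushdown to $W$ is $\le\Gamma$. The divisor $K_{X'}+\Lambda$ is nef over $Y$. By the negativity lemma it is at most the pullback of $K_Y+s\Sigma$. So $\Lambda$ has non-positive coefficients along the divisors exceptional over $W$, and therefore $\Lambda\le B_{X'}$. Thus $D'+A_Y-A$ is pseudo-effective. Now let $A_Y\to0$.
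\end{proof}

\begin{prop}\label{p-limit}
Let $\Phi$ be a closed DCC set containing $0$ and $1$. Let $(X_i,B_i+M_i)\in\Glc(d,\Phi)$ be a sequence, defined over fields $k_i$, such that the divisors $D_i=K_{X_i}+B_i+M_i$ have bounded volume. After passing to a subsequence, there are
\begin{itemize}
\item a pair $(\mathcal W,\mathcal B)$ with coefficients in $\Phi$, projective and log smooth over a smooth variety $T$, and $\Q$-divisors $\mathcal M_1,\dots,\mathcal M_q$ on $\mathcal W$, all defined over $\overline\Q$,
\item numbers $\mu_1,\dots,\mu_q\in\Phi$, and
\item points $t_i\in T(k_i)$ whose fibres $W_i$ are birational to $X_i$ over $k_i$,
\end{itemize}
such that the following hold for $\mathcal D=K_{\mathcal W}+\mathcal B+\sum\mu_l\mathcal M_l$.
\begin{enumerate}
\item Each $\mathcal M_l|_{W_i}$ is nef.
\item There is a $\Q$-divisor $\mathcal A$ defined over $\overline\Q$ and ample over $T$ such that $\mathcal D-\mathcal A$ is pseudo-effective on every fibre.
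\item $(1-\delta_i)\,\mathcal D|_{W_i}\preceq D_i\preceq\mathcal D|_{W_i}$, where $\delta_i\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.} Apply Theorem \ref{t-descent} and put the resulting models in a family, as in Steps 2--4 of the proof of \cite[Theorem 1.1]{B}. After passing to a subsequence we get a couple $(\mathcal Y,\Sigma)$, projective and log smooth over a smooth variety $T$, whose strata have irreducible fibres. We also get $\Q$-divisors $\mathcal M_1,\dots,\mathcal M_q$ and points $t_i$ whose fibres $(Y_i,\Sigma_i)$ satisfy:
\begin{itemize}
\item $Y_i$ is birational to $X_i$, and $\Sigma_i$ contains the exceptional divisors of $Y_i\bir X_i$ and the birational transform of $\Supp B_i$;
\item each $\mathcal M_l|_{Y_i}$ is numerically equivalent to a nef Cartier divisor;
\item the nef part descends to $Y_i$ with numerical class $\sum\mu_{i,l}\mathcal M_l|_{Y_i}$, where the $\mu_{i,l}\in\Phi$ are bounded.
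\end{itemize}
Since Hilbert schemes are defined over $\overline\Q$, we can take the family over $\overline\Q$, with $t_i\in T(k_i)$. By Noetherian induction we can assume that each non-empty open subset of $T$ defined over $\overline\Q$ contains almost all the $t_i$.

By a \emph{toroidal model} we mean a sequence $\mathcal W\to\mathcal Y$ of blowups of strata. A \emph{toroidal divisor} is a component of the inverse image of $\Sigma$ on such a model. There are countably many toroidal divisors $E$, and each one gives a prime divisor over $Y_i$. Let $b_i(E)$ be the coefficient of this divisor in $B_i$ if it appears on $X_i$, and let $b_i(E)=1$ otherwise.

By the DCC and a diagonal argument, we can assume that each sequence $b_i(E)$ is eventually non-decreasing, with limit $b(E)\in\Phi$. We can also assume that $\mu_{i,l}$ is non-decreasing, with limit $\mu_l\in\Phi$. For a toroidal model $\mathcal W$ put
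$$
\mathcal B_{\mathcal W}=\sum_{E\subset\mathcal W}b(E)E,\qquad
\mathcal D_{\mathcal W}(s)=K_{\mathcal W}+s\Big(\mathcal B_{\mathcal W}+\sum\mu_l\mathcal M_l\Big).
$$

\emph{Step 2.} Fix a toroidal model $\mathcal W$. For $i\gg0$ we have $b_i(E)\le b(E)$ for all toroidal $E\subset\mathcal W$. So by Lemma \ref{l-toroidal}(1), with $\epsilon=0$, the divisor $\mathcal D_{\mathcal W}(1)|_{W_i}$ is big and
$$
D_i\preceq\mathcal D_{\mathcal W}(1)|_{W_i}.
$$
By Theorem \ref{t-invariance}(1), the volume of the right hand side does not depend on $i$. By Birkar's theorem \cite[Theorem 1.1]{B}, these volumes form a DCC set as $\mathcal W$ varies. From now on fix $\mathcal W$ with the smallest volume, and put $\mathcal B=\mathcal B_{\mathcal W}$ and $\mathcal D=\mathcal D_{\mathcal W}(1)$.

The $\mathcal M_l$ are nef on a very general fibre, because they are nef on one fibre. So $\mathcal D$ is big over $T$, again by Theorem \ref{t-invariance}(1). After shrinking $T$ and discarding finitely many $i$, we obtain (1), (2) and the second inequality in (3).

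\emph{Step 3.} Let $\alpha$ be as in Theorem \ref{t-BZ} and let $s\in(\alpha,1)$. There are only finitely many prime divisors with $a(E,Y_i,s\Sigma_i)<1$, and they are toroidal. Choose a toroidal model $\mathcal W'\to\mathcal W$ on which they all appear. The pushdown of $\mathcal D_{\mathcal W'}(1)$ is $\mathcal D$, so the two have the same volume on the fibres over $t_i$, by the choice of $\mathcal W$.

For $i\gg0$ we have $sb(E)\le b_i(E)$ for all toroidal $E\subset\mathcal W'$, and $s\mu_l\le\mu_{i,l}$. Then
$$
\tfrac{s-\alpha}{1-\alpha}\,\mathcal D|_{W_i}\ \preceq\ \tfrac{s-\alpha}{1-\alpha}\,\mathcal D_{\mathcal W'}(1)|_{W_i'}\ \preceq\ \mathcal D_{\mathcal W'}(s)|_{W_i'}\ \preceq\ D_i,
$$
by Lemma \ref{l-approx}(3), Theorem \ref{t-BZ}(2) and Lemma \ref{l-toroidal}(2), respectively. Letting $s\to1$ gives the first inequality in (3).
\end{proof}

\subsection{Proof of Theorems \ref{t-restricted} and \ref{t-mixed}}

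\begin{proof}[Proof of Theorem \ref{t-mixed}]
\emph{Step 1.} We can assume that $\Phi$ is closed and contains $0$ and $1$. We use induction on $n$. If the theorem fails, then there is a sequence of data $V_i$, $g_{i,j}$, $(X_{i,j},B_{i,j}+M_{i,j})$ whose products $v_i$ converge and satisfy
$$
v_i>v_\infty:=\lim v_i\qquad\mbox{for every } i.
$$
Call such a sequence \emph{bad}. A subsequence of a bad sequence is bad. So is any sequence whose products $v_i'$ satisfy $v_i'\ge v_i$ and $v_i'/v_i\to1$. We write $D_{i,j}=K_{X_{i,j}}+B_{i,j}+M_{i,j}$, and we drop the index $i$ when it is fixed.

For $J\subseteq\{1,\dots,n\}$, let $r(J)$ be the dimension of the image of $V$ in $\prod_{j\in J}X_j$. Since the product is positive, $r(J)\ge|J|$ for all $J$.

Suppose that $r(J)=|J|$ for a proper non-empty subset $J$. Resolve the map to $\prod_{j\in J}X_j$, and let $V\to V_J$ be the contraction in its Stein factorisation. Let $G$ be a very general fibre. Its images in the $X_j$ are generic, and the projection formula gives
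$$
\Big\langle\prod_jg_j^*D_j\Big\rangle=\Big\langle\prod_{j\in J}g_j^*D_j\Big\rangle_{V_J}\cdot\Big\langle\prod_{j\notin J}g_j^*D_j\Big\rangle_G,
$$
where the subscripts show on which variety the product is taken. By induction, such numbers form a DCC set. So we can assume that
$$
r(J)>|J|\qquad\mbox{for all proper non-empty } J.
$$

\emph{Step 2.} In this step we show that $(\sum g_j^*A_j)^n$ is bounded, independently of $i$ and of the approximations $A_j$ of $D_j$. We omit $g_j^*$ from the notation.

Let $m$ and $H_j$ be given by Theorem \ref{t-BZ}(1). Replacing $A_j$ with $\frac12(A_j+\frac1mH_j)$, we can assume that $A_j-\frac1{2m}H_j$ is nef. By \cite{CCLMZ}, if $\sum a_j=n$, then the integer $H_1^{a_1}\cdots H_n^{a_n}$ is positive exactly when $\sum_{j\in J}a_j\le r(J)$ for every $J$. So Step 1 gives
$$
(**)\qquad A_a^2\cdot\prod_{j\ne a,b}A_j\ \ge\ (2m)^{-n}\qquad\mbox{for all } a\ne b.
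$$

Put $A=\sum A_j$ and $A_J=\prod_{j\in J}A_j$. We show by induction on $s$ that $A^s\cdot A_J$ is bounded whenever $|J|=n-s$. For $s=0$ it is at most $v_i$. For $s=1$ it is enough to bound the left hand sides of $(**)$. This follows from $(**)$ and the Hodge inequality
$$
(A_a^2\cdot A_J)(A_b^2\cdot A_J)\le(A_a\cdot A_b\cdot A_J)^2,
$$
where $J$ is the complement of $\{a,b\}$.

Now let $s\ge1$, let $|J|=n-s-1$ and pick $a\notin J$. The Hodge inequality gives
$$
(A^{s+1}\cdot A_J)(A^{s-1}\cdot A_a^2\cdot A_J)\le(A^s\cdot A_a\cdot A_J)^2.
$$
The second factor on the left is at least one of the products in $(**)$, and the right hand side is bounded by induction. So $A^{s+1}\cdot A_J$ is bounded. For $s=n-1$ this bounds $A^n$.

The divisor $\sum H_j$ is base point free and big on a resolution of $V$. So the bound just proved, together with the projection formula, also bounds the restricted volume of $D_j$ along the image of $g_j$.

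\emph{Step 3.} Among the bad sequences satisfying the last condition of Step 1 and having constant $\dim X_{i,j}$, choose one with the smallest $\sum_j\dim X_{i,j}$. We claim that the volumes $\vol(D_{i,j})$ are bounded.

Otherwise, after passing to a subsequence, $\vol(D_{i,j})\to\infty$ for some $j$. By Step 2 we can apply Proposition \ref{p-glc} to the image of $g_{i,j}$, with numbers $\eta_i\to0$ which decrease so slowly that $\dim F_i<\dim X_{i,j}$ for $i\gg0$. Replace the $j$-th pair with $(F_i,B_{F_i}+M_{F_i})$. This does not change the numbers $r(J)$. By (3) and (4) of that proposition, the new products satisfy
$$
v_i\le v_i'\le(1-\eta_i)^{-1}v_i.
$$
So the new sequence is bad, which contradicts minimality.

\emph{Step 4.} In this step we put the $V_i$ in a family. Apply Proposition \ref{p-limit} for each $j$. We get families $\mathcal W_j\to T_j$, divisors $\mathcal B_j,\mathcal D_j,\mathcal A_j$, and points $t_{i,j}$ with fibres $W_{i,j}$. Replace $X_{i,j}$ with $W_{i,j}$ and $D_{i,j}$ with $\mathcal D_j|_{W_{i,j}}$. By (3) of that proposition, the sequence remains bad and the bound of Step 2 persists.

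The divisor $\mathcal A_j|_{W_{i,j}}$ is an approximation of $D_{i,j}$. The map $V_i\bir\prod_jW_{i,j}$ is generically finite onto its image. By Step 2, both its degree and the degree of its image with respect to $\sum\mathcal A_j$ are bounded. After passing to a subsequence the former degree is constant, so we can replace $V_i$ with its image.

The $V_i$ are now subvarieties of bounded degree in the fibres of $\prod\mathcal W_j\to\prod T_j$. Passing to a subsequence again, we find a variety $S\to\prod T_j$, a flat family $\mathcal V\to S$ of subvarieties of these fibres, and points $s_i\in S$ over $(t_{i,j})_j$ with $\mathcal V_{s_i}=V_i$. We can assume that each non-empty open subset of $S$ contains almost all the $s_i$.

\emph{Step 5.} In this step we prove $v_\infty\ge v_1$, which is a contradiction. Fix $\delta>0$. Slightly change the coefficients of $\mathcal D_j+\frac\delta2\mathcal A_j$ to get a $\Q$-divisor $\mathcal L_j$ such that $\mathcal L_j-\mathcal D_j$ and $\mathcal D_j+\delta\mathcal A_j-\mathcal L_j$ are ample over $T_j$. Then
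$$
D_{i,j}\preceq\mathcal L_j|_{W_{i,j}}\preceq(1+\delta)D_{i,j}.
$$

Let $\mathcal B_j'\le\mathcal B_j$ be a $\Q$-boundary close to $\mathcal B_j$ with $\rddown{\mathcal B_j'}=0$. Then $\mathcal L_j-K_{\mathcal W_j}-\mathcal B_j'$ is ample on $W_{1,j}$. So over an affine neighbourhood of $t_{1,j}$ we can write $\mathcal L_j\sim_\Q K_{\mathcal W_j}+\Theta_j$, where $(\mathcal W_j,\Theta_j)$ is klt and relatively log smooth. By Theorem \ref{t-invariance}(2), for sufficiently divisible $p$, all sections of $p\mathcal L_j$ on $W_{1,j}$ extend over this neighbourhood.

Choose such a $p$ for which the integer
$$
\nu:=p^n\prod_jg_{1,j}^*P_p(\mathcal L_j|_{W_{1,j}})
$$
is at least $p^n(v_1-\delta)$. Take a general section of each $p\mathcal L_j|_{W_{1,j}}$. By Bertini's theorem, these sections cut $V_1$ transversally at $\nu$ smooth points which lie outside the base loci.

Extend the sections, and consider their common zero scheme on $\mathcal V$ over a neighbourhood of $s_1$. Near the $\nu$ points it is \'etale over $S$. Since all sections extend, near these points it also avoids the base loci of the linear systems $|p\mathcal L_j|$ on the fibres. So for $s$ in a non-empty open subset of $S$, the extended sections have at least $\nu$ isolated common zeros on $\mathcal V_s$ outside the base loci. The number of such zeros is at most the intersection number of the free parts. Hence, for $i\gg0$,
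$$
v_1-\delta\ \le\ \frac\nu{p^n}\ \le\ \Big\langle\prod_jg_{i,j}^*(\mathcal L_j|_{W_{i,j}})\Big\rangle\ \le\ (1+\delta)^nv_i.
$$
Letting $i\to\infty$ and then $\delta\to0$ gives $v_1\le v_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-restricted}]
For each $n\le d$, apply Theorem \ref{t-mixed} with all the pairs equal to $(X,B+M)$ and all the maps equal to the inclusion of $V$.
\end{proof}

\section{\bf Applications and examples}

\subsection{Boundedness of subvarieties}

\begin{proof}[Proof of Theorem \ref{t-bounded}]
We can assume $\dim V>0$. By Theorem \ref{t-fibration}, $V$ lies in the fibre $F$ of a contraction $U\to Z$ over a generic point. The restriction of $(X,B+M)$ to $F$ is a generalised $\epsilon$-lc pair in $\Glc(\dim F,\Phi)$. Its log canonical divisor $D|_F$ is ample, with volume $\le w$.

We claim that such pairs have only finitely many volumes. Take any sequence of them. As in Step 1 of the proof of Proposition \ref{p-limit}, put a subsequence in a family $(\mathcal Y,\Sigma)\to T$. Choose a toroidal model $\mathcal W$ on which all divisors with $a(E,Y_i,(1-\epsilon)\Sigma_i)<1$ appear.

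Apply both parts of Lemma \ref{l-toroidal}, with $s=1-\epsilon$ and $\Gamma=B_{W_i}$. They show that the $i$-th pair has the same volume as $K_{W_i}+B_{W_i}+M_{Y_i}$. There are finitely many possibilities for the coefficients of $B_{W_i}$ and for the $\mu_{i,l}$. So by Theorem \ref{t-invariance}(1), the volume is constant along a subsequence. This proves the claim.

By \cite[Theorem 1.3]{B} and the remark following it, for generalised klt pairs with rational DCC coefficients and ample log canonical divisor of fixed volume, a fixed multiple of that divisor is very ample. So there is a bounded $l$ such that $lD$ is integral and $lD|_F$ is a very ample Cartier divisor. As $F$ lies over a generic point, $lD$ is Cartier on the generic fibre of $U\to Z$, hence near $F$. The theorem follows because $V\subseteq F$.
\end{proof}

\subsection{Lower Kodaira dimension}

\begin{proof}[Proof of Corollary \ref{c-iitaka}]
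We can assume $\dim Z>0$. Let $f\colon X\to Z$ be the contraction. The canonical bundle formula gives
$$
K_X+B\sim_\Q f^*(K_Z+B_Z+M_Z),
$$
where $(Z,B_Z+M_Z)$ is generalised lc and $K_Z+B_Z+M_Z$ is ample. By the ACC for lc thresholds \cite{HMX2}, the coefficients of $B_Z$ lie in a DCC set $\Psi$ depending only on $d,\Phi$. So $(Z,B_Z+M_Z)\in\Glc(\dim Z,\Psi\cup\{\frac1p\})$. Apply Theorem \ref{t-mixed} with every $g_j$ equal to $f|_V$.
\end{proof}

\subsection{Examples}
The first example shows that special subvarieties must be excluded in Theorem \ref{t-restricted}, even when the volume is bounded.

\begin{exa}\label{ex-special}
Let $L_1,\dots,L_5\subset\PP^2$ be general lines. Let $X\to\PP^2$ be the weighted blowup of $L_1\cap L_2$ with weights $(1,n)$ with respect to these two lines. Let $E$ be the exceptional curve, $H$ the pullback of a line, and $B$ the birational transform of $\sum L_i$. Then $(X,B)$ is lc, and $K_X+B\sim_\Q2H-E$ is ample with volume $4-\frac1n$. But
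$$
(K_X+B)\cdot E=\frac1n,
$$
although $E$ is not contained in $\Supp B$ or in the singular locus.
\end{exa}

The second example shows that $\epsilon$ cannot be dropped from Theorems \ref{t-fibration} and \ref{t-bounded}.

\begin{exa}\label{ex-elliptic}
Let $Y\to\PP^1$ be a smooth minimal elliptic surface with irreducible fibres $G$ and a section $S$ with $S^2=-n$, where $n\ge3$. Then $K_Y\sim(n-2)G$. Contracting $S$ gives a klt surface $X$. The divisor $K_X$ is ample, and it pulls back to $(n-2)G+(1-\frac2n)S$. If $V$ is the image of a very general fibre, then
$$
K_X\cdot V=1-\frac2n,\qquad K_X^2=\frac{(n-2)^2}n.
$$
So the degrees of $V$ are bounded and accumulate from below, while the volume of $X$ is unbounded. The curves $V$ have genus one and all pass through the singular point of $X$. In particular they are not the fibres of an almost holomorphic map.
\end{exa}

\begin{thebibliography}{99}

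\bibitem{Al} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).

\bibitem{AI} F. Ambro, A. Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).

\bibitem{Bie} P. Bie, \emph{On the DCC property of Iitaka volume with real coefficients and generalised pairs}, arXiv:2605.13881.

\bibitem{B} C. Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935.

\bibitem{BH} C. Birkar, C. D. Hacon, \emph{Variations of generalised pairs}, arXiv:2204.10456.

\bibitem{BZ} C. Birkar, D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).

\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem{CCLMZ} F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no, N. Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020).

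\bibitem{CCJ} J. A. Chen, M. Chen, C. Jiang, \emph{The Noether inequality for algebraic $3$-folds}, Duke Math. J. 169 (2020).

\bibitem{CJ} M. Chen, Z. Jiang, \emph{A reduction of canonical stability index of $4$ and $5$ dimensional projective varieties with large volume}, Ann. Inst. Fourier 67 (2017).

\bibitem{CL} M. Chen, H. Liu, \emph{A lifting principle for canonical stability indices of varieties of general type}, J. Reine Angew. Math. (2024).

\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye, M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009).

\bibitem{Fil} S. Filipazzi, \emph{Boundedness of log canonical surface generalized polarized pairs}, Taiwanese J. Math. 22 (2018).

\bibitem{FX} S. Filipazzi, F. Xu, \emph{On the boundedness of elliptic Calabi--Yau $4$-folds}, arXiv:2607.27048.

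\bibitem{FKL} M. Fulger, J. Koll\'ar, B. Lehmann, \emph{Volume and Hilbert function of $\R$-divisors}, Michigan Math. J. 65 (2016).

\bibitem{HMX1} C. D. Hacon, J. M$^{\rm c}$Kernan, C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).

\bibitem{HMX2} C. D. Hacon, J. M$^{\rm c}$Kernan, C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem{HMX3} C. D. Hacon, J. M$^{\rm c}$Kernan, C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018).

\bibitem{HK} J.-M. Hwang, J. Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003).

\bibitem{Nak} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{OAI} OpenAI, \emph{Uniform log Iitaka fibrations and bounded moduli denominators}, preprint (2026), github.com/openai/math.

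\bibitem{UI} \emph{Uniform indices and effective Iitaka fibrations}, preprint (2026), arXiv:2612.25064.

\end{thebibliography}

\end{document}
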